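\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}

\def\Proof{\noindent{\sl Proof.}\ }
\def\qed{\hfill$\Box$\medskip}
\def\AR{\mathcal{A}}
\def\EE{\mathbb{E}}

\begin{document}

\title{Intersection Graphs of Pseudosegments:\\ Small Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $B$ be a family of $n$ pseudosegments. We determine how many different sets
of at most $k$ members of $B$ can occur as neighborhoods of further curves, if
all curves together have to be pseudosegments. The answer is $\Theta(k^2n^2)$
when the members of $B$ are pairwise crossing or pairwise disjoint. For arbitrary
$B$ and all $3\le k\le n$ it is $\Theta(k^2n^2\alpha(n/k)^2)$, where $\alpha$ is
the inverse Ackermann function. The case $k=3$ solves a problem of Dangelmayr,
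Felsner and Trotter and proves, in a sharp form, their two conjectures on the
number of triples.

It also follows that the chordal graph $S_n$, which they excluded for very large
$n$ by Ramsey theory, has no pseudosegment representation for $n\ge132$, and that
intersection graphs of pseudosegments have VC-dimension at most 23. The upper
bounds combine Przytycki's theorem on arcs with estimates for the faces of an
arrangement of pseudosegments.
\end{abstract}

%% ***************************************************************
\section{Introduction}
%% ***************************************************************

Finitely many Jordan arcs in the plane are called {\em pseudosegments} if any two
of them have at most one common point, and cross at this point. The intersection
graph of such a family is a {\em PSI-graph}.

Dangelmayr, Felsner and Trotter~\cite{DFT} proved that intersection graphs of
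paths in a tree are PSI-graphs, and they found two families of chordal graphs
that are not. Each of these graphs has $n$ base vertices and, for every triple of
base vertices, one further vertex adjacent to the members of the triple. In
$K_n^3$ the base is a clique and the triples are independent; this graph is not
PSI for $n\ge33$. In $S_n$ the base is independent and the triples form a clique;
here the proof applies Ramsey's theorem to 7-tuples and needs an enormous~$n$.

So not all triples can be represented, and one would like to know how many can.
Problem~1 of~\cite{DFT} asks for the maximum number $f_3(n)$ of triples when the
base consists of $n$ pairwise crossing pseudosegments and the graph on the
triples is arbitrary. A quadratic bound is proved there in two special cases:
when the curves for the triples are disjoint, and when the base is an arrangement
of pseudolines. The authors conjecture $f_3(n)=o(n^{2+\epsilon})$ for every
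$\epsilon>0$ and note that even $o(n^3)$ is open. They make the same conjecture
for a base of pairwise disjoint curves. We know of no later progress on either
conjecture.

There is related work on neighborhoods of unrestricted size. Pach and
T\'oth~\cite{PT} showed, also by Ramsey theory and without an explicit constant,
that PSI-graphs have bounded VC-dimension. Fox, Pach and Suk~\cite{FPS} consider
two families of $x$-monotone pseudosegments, where the curves of one family
connect two fixed vertical lines. They bound the two shatter functions by
$O(n^2)$ and $O(n^4)$. For the first bound they turn endpoints of curves into
punctures and apply a theorem of Przytycki~\cite{P}. We borrow this idea.

\subsection{Basic definitions and results}

Let $B$ be a family of $n$ pseudosegments, the {\em base}. We say that $B$
{\em hosts} a set $W$ of further curves if $B\cup W$ is a family of
pseudosegments. The {\em trace} $N(\gamma)$ of $\gamma\in W$ is the set of base
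curves that it crosses. Let $T_k(n)$ be the maximum, over all $B$ and $W$, of the
number of different traces with at most $k$ elements. We write $T_k^\times(n)$
for the maximum over pairwise crossing bases and $T_k^\parallel(n)$ for the
maximum over pairwise disjoint bases.

The inverse Ackermann function $\alpha$ is normalized such that $\alpha\ge1$. It
is nondecreasing and unbounded, and $\alpha(2x)\le\alpha(x)+1$. All constants
hidden in asymptotic notation are absolute. Our main result is:

\begin{theorem}\label{thm:main}
\mbox{}
\begin{enumerate}
\item[\rm(a)] For $2\le k\le n$, both $T_k^\times(n)$ and $T_k^\parallel(n)$ are
$\Theta(k^2n^2)$.
\item[\rm(b)] For $3\le k\le n$, we have
$T_k(n)=\Theta\big(k^2n^2\alpha(n/k)^2\big)$.
\end{enumerate}
For $k=3$ the same estimates hold if only traces with exactly three elements are
counted.
\end{theorem}

In particular $f_3(n)=\Theta(n^2)$, and both conjectures from~\cite{DFT} are
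true. The exponent $2+\epsilon$ remains valid with no assumption on the base, but
the quadratic bound does not: a general base can host $\Theta(n^2\alpha(n)^2)$
triples.

In Section~\ref{sec:arcs} we count the traces of curves that stay in one face of
a subarrangement of the base. This already shows that $S_n$ is not PSI for
$n\ge132$ (Theorem~\ref{thm:Sn}) and that PSI-graphs have VC-dimension at most 23
(Theorem~\ref{thm:vc}). The count is quadratic in the size of the face, so we
need to know the sum of the squared face sizes. This is the subject of
Section~\ref{sec:faces}. Random sampling then gives the upper bounds of
Theorem~\ref{thm:main} in Section~\ref{sec:upper}, and the matching constructions
are in Section~\ref{sec:lower}. Section~\ref{sec:cut} gives the order of
magnitude in Problem~2 of~\cite{DFT}, which is about compatible cut-paths.

%% ***************************************************************
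\section{Traces and arcs on a punctured sphere}\label{sec:arcs}
%% ***************************************************************

\subsection{Preliminaries}

We work on the sphere whenever this is convenient. After a homeomorphism and
local perturbations we may assume that all curves are polygonal and that no three
share a point. The {\em arrangement} $\AR(R)$ of a family $R$ is the plane graph
whose vertices are the endpoints and the crossings of the curves in $R$.

An {\em arc} on a punctured sphere starts and ends at punctures and avoids them
otherwise. Common ends do not count as intersections. An arc that joins two
different punctures is essential, i.e., it cannot be homotoped into a
neighborhood of a puncture.

\begin{fact}[Przytycki~\cite{P}]\label{fact:P}
On a sphere with $m\ge3$ punctures, a set of essential simple arcs that are
pairwise non-homotopic and pairwise intersect at most once has at most
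$2(m-1)(m-2)$ elements.
\end{fact}

\begin{lemma}\label{lem:parity}
Let $\gamma$ and $\gamma'$ be homotopic arcs. Let $\beta$ be a simple arc joining
two different punctures, neither of which is an end of $\gamma$. Then the numbers
of crossings of $\beta$ with $\gamma$ and with $\gamma'$ have the same parity.
\end{lemma}

\Proof
Fill in all punctures except for the two ends of $\beta$. This gives an annulus
in which $\gamma$, followed by the reverse of $\gamma'$, is a contractible closed
curve. Such a curve crosses $\beta$ an even number of times.
\qed

At most $n+1$ traces have fewer than two elements. Until the end of
Section~\ref{sec:upper} we therefore assume that the curves of $W$ have pairwise
different traces, each with at least two elements. The {\em core} of
$\gamma\in W$ is its part between the first and the last crossing with the base.
The two base curves at the ends of the core are the {\em outer curves} of
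$\gamma$. For $R\subseteq B$ we say that $\gamma$ {\em survives in} $R$ if
$N(\gamma)\cap R$ consists precisely of the two outer curves.

\subsection{The chordal graphs $S_n$}

The method is seen most easily when the base curves are disjoint.

\begin{theorem}\label{thm:Sn}
For $n\ge132$, a base of $n$ pairwise disjoint curves hosts no family in which
every triple occurs as a trace. In particular $S_n$ is not a PSI-graph.
\end{theorem}

\Proof
It is enough to treat $n=132$. Suppose that $W$ has one curve for each triple.
Choose $R\subset B$ uniformly among the subsets of size 101. The expected number
of survivors is
$$
\binom{132}{3}\cdot\frac{101\cdot100\cdot31}{132\cdot131\cdot130}
=\frac{313100}{6}>52183 .
$$
Now contract each curve of $R$ to a point. Puncture the resulting sphere at these
points and at the endpoints of the other 31 base curves. This gives $m=163$
punctures. The cores of the survivors become essential simple arcs that pairwise
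intersect at most once. Two homotopic cores have the same outer curves, and by
Lemma~\ref{lem:parity} they cross the same curves of $B\setminus R$. Since all
traces are different, no two cores are homotopic. By Fact~\ref{fact:P} there are
at most $2\cdot162\cdot161=52164$ survivors, a contradiction.
\qed

\subsection{Survivors in one face}

Let $B$ be arbitrary and $R\subseteq B$. The interior of the core of a survivor
lies in a face of $\AR(R)$. For a face $F$ let $E(F)$ be the set of edges of
$\AR(R)$ on its boundary, and let $x_F$ be the number of endpoints of base curves
in the open set $F$. For an edge $f$ of $\AR(R)$ let $w(f)$ be the number of base
curves that cross the interior of $f$. Put
$$
m_F=x_F+\sum_{f\in E(F)}\big(2w(f)+3\big).
$$

\begin{lemma}\label{lem:face}
At most $2m_F^2$ survivors have their core in $F$.
\end{lemma}

\Proof
For every edge $e$ of $\AR(B)$ on the boundary of $F$ choose a closed subarc
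$J_e$ of the interior of $e$ that contains all crossings of $e$ with $W$.
Contract each $J_e$ to a point. We puncture the resulting sphere at
\begin{enumerate}
\item[(i)] the endpoints of base curves in $F$,
\item[(ii)] the vertices of $\AR(B)$ on the boundary of $F$,
\item[(iii)] the points $J_e$.
\end{enumerate}
An edge $f\in E(F)$ contains $w(f)+2$ vertices and $w(f)+1$ edges of $\AR(B)$, so
there are at most $m_F$ punctures. If there is a core in $F$, then there are at
least three. Each core in $F$ becomes a simple arc between two different
punctures of type~(iii), and any two of these arcs intersect at most once.

Suppose that the cores of $\gamma$ and $\gamma'$ are homotopic. They end at the
same punctures, hence $N(\gamma)\cap R=N(\gamma')\cap R$. Let
$b\in B\setminus R$. Each component of $b\cap F$ gives an arc between two
different punctures of type (i) or (ii). Apply Lemma~\ref{lem:parity} to each
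component and add up: the numbers of crossings of $b$ with $\gamma$ and with
$\gamma'$ have the same parity. Both numbers are at most one, so they are equal.
Thus $N(\gamma)=N(\gamma')$, i.e., $\gamma=\gamma'$. The lemma now follows from
Fact~\ref{fact:P}.
\qed

Recall that a vertex set of a graph is {\em shattered} if each of its subsets is
cut out by the neighborhood of some vertex. The {\em VC-dimension} is the largest
size of a shattered set.

\begin{theorem}\label{thm:vc}
The neighborhoods in a PSI-graph cut out at most $36n^4$ different subsets of any
set of $n\ge1$ vertices. Consequently PSI-graphs have VC-dimension at most $23$.
\end{theorem}

\Proof
Let $B$ represent the $n$ vertices. Each curve of $W$ survives in the set $R$
formed by its two outer curves. Such an $\AR(R)$ has only one face $F$. Each of
the two curves has at most two edges, and at most $n-2$ other base curves cross
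it. Hence $m_F\le 2(n-2)+2\big(2(n-2)+6\big)=6n$, and Lemma~\ref{lem:face} gives
$|W|\le72n^2\binom n2=36n^4-36n^3$. The traces with fewer than two elements and
the neighborhoods of the $n$ vertices themselves add at most $2n+1$ sets.
Finally, $36\cdot24^4<2^{24}$.
\qed

The exponent 4 is optimal by the case $k=n$ of Theorem~\ref{thm:main}.

%% ***************************************************************
\section{Faces in arrangements of pseudosegments}\label{sec:faces}
%% ***************************************************************

In this section $R$ is a family of $r$ pseudosegments. For a face $F$ of $\AR(R)$
we write $|F|=|E(F)|$, and $d_F$ denotes the number of curves that contribute an
edge to $E(F)$. Let $Q(R)=\sum_F|F|^2$.

\begin{theorem}\label{thm:squares}
Every family $R$ of $r$ pseudosegments satisfies $\sum_F d_F^2=O(r^2)$ and
$Q(R)=O(r^2\alpha(r)^2)$. If the curves are pairwise crossing or pairwise
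disjoint, then $Q(R)=O(r^2)$.
\end{theorem}

For lines such an estimate is a standard consequence of the zone theorem. For
segments and for $x$-monotone pseudosegments there are strong bounds on the
complexity of many faces, see~\cite{AEGS,AAS}. Our curves need not be monotone,
and we cannot afford any extra factor, so we give a direct proof. We first
compare $|F|$ with $d_F$ and then bound $\sum d_F^2$.

\subsection{A single face}

Deleting the curves that do not contribute to $E(F)$ changes neither $F$ nor
$E(F)$. Guibas, Sharir and Sifrony~\cite{GSS} proved that a face in an
arrangement of $d$ Jordan arcs, any two of which intersect at most once, has
$O(d\,\alpha(d))$ edges. Hence
\begin{equation}\label{eq:gss}
|F|=O\big(d_F\,\alpha(r)\big).
\end{equation}
For pairwise disjoint curves we have $|F|=d_F$. The next lemma removes the factor
$\alpha$ for pairwise crossing curves too. It is an analog of the linear bound
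for a face in an arrangement of rays~\cite{ABP}.

\begin{lemma}\label{lem:clique}
If the curves of $R$ are pairwise crossing, then $|F|\le9d_F$ for every face $F$.
\end{lemma}

\Proof
We may assume that $R$ consists of $d=d_F\ge2$ curves. Fix one of them; it has
$d$ edges. Contract it to a point $o$. This point splits each of the other curves
into two {\em halves}, which we direct away from $o$. There are $h=2(d-1)$
halves, and apart from $o$ any two of them have at most one common point. The
contracted graph is connected, so $F$ is bounded by a single closed walk. It
suffices to show that this walk has at most $4h$ corners.

A corner is a {\em sink} if both its edges are directed towards its vertex, a
{\em source} if both are directed away from it, and {\em mixed} otherwise. The
corner at the free end of a half is a sink, and corners at $o$ are sources.
Sources and sinks alternate along the walk, so their numbers are equal.

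Let $v$ be the crossing of two halves $a$ and $b$. The parts of $a$ and $b$
between $o$ and $v$ form a simple closed curve $\Gamma$. The quadrant at $v$
between the two incoming edges lies on one side of $\Gamma$, which we call the
inside. The other three quadrants are outside, and so are the parts of $a$ and
$b$ beyond $v$. The face $F$ lies entirely on one side of $\Gamma$.

If $F$ has a sink at $v$, then $F$ is inside, and no edge of $a$ beyond $v$
belongs to $E(F)$. Hence every sink, including those at free ends, is located at
the head of the last edge that some half contributes to $E(F)$. There are thus at
most $h$ sinks.

Suppose that $F$ has a mixed corner at $v$, between the incoming edge of $a$ and
the outgoing edge of $b$. Say that the corner is on the left of $b$. Then $a$
arrives from the left of $b$, so the left side of $b$ between $o$ and $v$ faces
the inside of $\Gamma$. But $F$ is outside. Therefore the outgoing edge is the
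first edge of $b$ that has $F$ on its left. It follows that there are at most
$2h$ mixed corners, one for each side of each half.

Altogether there are at most $h+h+2h$ corners.
\qed

\subsection{Faces bounded by many curves}

Orient the curves of $R$ arbitrarily. Let $\ell_F$ be the number of curves that
have an edge with $F$ on its left. By the symmetry of left and right it is enough
to bound $\sum\ell_F^2$. Each curve has at most $r$ edges, so
$\sum\ell_F\le r^2$.

For each of the $\ell_F$ curves choose one point in the interior of an edge that
has $F$ on its left. This is the {\em contact} of the curve with $F$. Choose a
point $z_F\in F$ and join it inside $F$ to the contacts by {\em legs} that are
disjoint except for $z_F$ and that reach their curves from the left.

\begin{lemma}\label{lem:five}
Two different curves cannot have contacts with the same five faces in the same
order.
\end{lemma}

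\Proof
Let $a_1,\dots,a_5$ and $b_1,\dots,b_5$ be the contacts of curves $a$ and $b$
with $F_1,\dots,F_5$, in the order of the orientations. A contact is not a
crossing, so $b$ misses one of the subarcs $a[a_1,a_3]$ and $a[a_3,a_5]$, say the
first. Then $a[a_1,a_3]$, $b[b_1,b_3]$ and six legs form three internally
disjoint paths $P_1,P_2,P_3$ from $a_2$ to $b_2$, where $P_i$ passes through
$z_{F_i}$. The legs arrive from the left, so the clockwise order of the paths is
$P_1,P_2,P_3$ at both $a_2$ and $b_2$. In the plane, however, three such paths
have opposite cyclic orders at their two ends.
\qed

Lemma~\ref{lem:five} lets us treat faces like points in an incidence problem. The
next proof adapts the argument of Pach and Sharir~\cite{PS}. It uses the crossing
lemma for multigraphs.

\begin{fact}[Sz\'ekely~\cite{Sz}]\label{fact:Sz}
A multigraph with $m$ vertices, edge multiplicities at most $\mu$, and
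$q\ge5\mu m$ edges has crossing number $\Omega\big(q^3/(\mu m^2)\big)$.
\end{fact}

\begin{lemma}\label{lem:rich}
For $t\ge1$, the number $m$ of faces with $t\le\ell_F<2t$ is
$O(r^2/t^{9/4}+r/t)$.
\end{lemma}

\Proof
Since $mt\le r^2$, we may assume that $t$ exceeds a large constant. We may also
assume $mt\ge8r$. Disregard all contacts except for those with the $m$ faces in
question. A {\em run} consists of five consecutive contacts on a curve. There are
at least $mt-4r\ge mt/2$ runs. Each run defines a sequence $(F_1,\dots,F_5)$ of
five different faces. By Lemma~\ref{lem:five}, different runs define different
sequences.

Let $\tau=12t^{3/4}$. Call a face $F'\ne F$ {\em heavy for} $F$ if it occurs in
more than $\tau$ of the runs that begin with $F$. Fewer than $2t$ runs begin with
$F$, so at most $8t/\tau=\frac23t^{1/4}$ faces are heavy for $F$. Hence at most
$(\frac23)^4t<t/4$ runs begin with $F$ and continue with four faces that are
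heavy for $F$. This leaves at least $mt/4$ runs $(F_1,\dots,F_5)$ in which some
$F_j$, $j\ge2$, is not heavy for $F_1$.

For each of these runs choose one such $j$ and draw an edge from $z_{F_1}$ to
$z_{F_j}$, along a leg, the curve of the run, and another leg. We obtain a
multigraph with $m$ vertices, multiplicities at most $2\tau$, and $q$ edges,
where $mt/4\le q\le r^2$. An edge overlaps at most eight other edges, all from
the same curve, and at most eight edges pass through any crossing of $R$. A small
perturbation therefore gives a drawing with $O(q+r^2)=O(r^2)$ crossings. As $t$
is large, $q\ge10\tau m$. Fact~\ref{fact:Sz} yields
$r^2=\Omega(mt^3/\tau)=\Omega(mt^{9/4})$.
\qed

Summing over the powers of two $t\le r$ we get
$$
\sum_F\ell_F^2\le\sum_t4t^2\cdot O\big(r^2/t^{9/4}+r/t\big)=O(r^2).
$$
Hence $\sum d_F^2=O(r^2)$. Together with (\ref{eq:gss}) and
Lemma~\ref{lem:clique} this proves Theorem~\ref{thm:squares}.
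\qed

%% ***************************************************************
\section{The upper bounds}\label{sec:upper}
%% ***************************************************************

We use the sampling method of Clarkson and Shor~\cite{CS}. Assume that all traces
of $W$ have at most $k$ elements, $2\le k\le n$. Let $R_p$ contain each base
curve independently with probability $p$, and take $p=1/k$. A curve of $W$
survives in $R_p$ with probability at least $p^2(1-p)^{k-2}\ge1/(3k^2)$.
Lemma~\ref{lem:face} gives
\begin{equation}\label{eq:W}
|W|\le6k^2\;\EE\sum_Fm_F^2,
\end{equation}
where $F$ ranges over the faces of $\AR(R_p)$.

Call an ordered pair $(f,f')$ of edges of $\AR(R)$ {\em cofacial} if
$f,f'\in E(F)$ for some face $F$; we allow $f=f'$. Define
$$
Z(R)=\sum_{(f,f')\text{ cofacial}}\big(w(f)+1\big)\big(w(f')+1\big).
$$
We have $m_F\le x_F+3\sum_{f\in E(F)}(w(f)+1)$ and $\sum x_F\le2n$, and an edge
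bounds at most two faces. Therefore
\begin{equation}\label{eq:m}
\sum_Fm_F^2\le8n^2+36\,Z(R).
\end{equation}
The weights in $Z$ are handled by an exponential decay argument of the kind used
in~\cite{CF,AMS}.

\begin{lemma}\label{lem:decay}
For $0<p\le1/2$ we have $\EE\,Z(R_p)=O(p^{-2})\cdot\EE\,Q(R_{p/2})$.
\end{lemma}

\Proof
Consider a pair $\sigma=(f,f')$ of subarcs of base curves whose ends are vertices
of $\AR(B)$. Let $D$ consist of the curves containing $f$ or $f'$ and of the
curves that cross $f$ or $f'$ at an end; thus $|D|\le6$. Let $K$ be the set of
base curves that cross the interior of $f$ or of $f'$. Both arcs are edges of
$\AR(R)$ if and only if $D\subseteq R$ and $K\cap R=\emptyset$. We may ignore
pairs with $D\cap K\ne\emptyset$.

The probability that $\sigma$ is a cofacial pair of $\AR(R_p)$ is
$$
\pi_\sigma(p)=p^{|D|}(1-p)^{|K|}g_\sigma(p),
$$
where $g_\sigma(p)$ is the probability that $f$ and $f'$ bound a common face,
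given that both are edges. Removing a curve outside $D$ from the sample keeps a
cofacial pair cofacial, so $g_\sigma$ is nonincreasing. Since
$1-p\le(1-p/2)^2$,
$$
\pi_\sigma(p)\le2^6(1-p/2)^{|K|}\,\pi_\sigma(p/2)
\le64\exp(-p|K|/2)\,\pi_\sigma(p/2).
$$
The weight of $\sigma$ in $Z$ is at most $(|K|+1)^2$, and
$(|K|+1)^2\exp(-p|K|/2)=O(p^{-2})$. Thus
$\EE\,Z(R_p)=O(p^{-2})\sum_\sigma\pi_\sigma(p/2)$. The last sum is the expected
number of cofacial pairs of $\AR(R_{p/2})$, which is at most $\EE\,Q(R_{p/2})$.
\qed

Let $\rho=n/k\ge1$. The random variable $X=|R_{p/2}|$ is binomial with mean
$\rho/2$, so $\EE X^2=O(\rho^2)$ and $\EE X^4=O(\rho^4)$. Moreover
$\alpha(X)\le\alpha(\rho)(1+X/\rho)$. By Theorem~\ref{thm:squares},
$$
\EE\,Q(R_{p/2})=O\big(\rho^2\alpha(\rho)^2\big).
$$
If the base is pairwise crossing or pairwise disjoint, then so is every sample,
and the bound improves to $O(\rho^2)$. With (\ref{eq:W}), (\ref{eq:m}) and
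Lemma~\ref{lem:decay} we arrive at
$$
|W|=O\Big(k^2\big(n^2+k^2\rho^2\alpha(\rho)^2\big)\Big)
=O\big(k^2n^2\alpha(n/k)^2\big)
$$
in general, and at $|W|=O(k^2n^2)$ in the two special cases. These are the upper
bounds of Theorem~\ref{thm:main}.
\qed

%% ***************************************************************
\section{The lower bounds}\label{sec:lower}
%% ***************************************************************

A base with fewer than $n$ curves can be filled up with curves that avoid $W$,
and for bounded $n$ the lower bounds are trivial.

\subsection{Crossing bases and disjoint bases}

Let $m=\lfloor n/2\rfloor$ and $h=\lfloor k/2\rfloor$. The set $\{1,\dots,m\}$
contains at least $hm/2=\Omega(kn)$ nonempty intervals with at most $h$ elements.

Take a grid of $m$ horizontal and $m$ vertical lines. For any interval of
horizontal lines and any interval of vertical lines there is a straight segment
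that crosses exactly these lines. Choose one for each pair of intervals with at
most $h$ elements, in general position. Then tilt the lines slightly so that they
cross pairwise, and replace them by long segments. This shows
$T_k^\times(n)=\Omega(k^2n^2)$. Intervals with one and with two elements give
$m(m-1)$ triples.

The other constructions use a common frame. Let $U$ be a family of $x$-monotone
pseudosegments above the line $y=1$. A {\em probe} is a vertical segment that
goes up from a {\em foot} on this line and is in general position with respect to
$U$. A small horizontal shift of a probe does not change the set of curves that
it crosses. Let $U'$, with its probes, be the mirror image of $U$ in the
$x$-axis. To {\em join} a probe of $U$ and a probe of $U'$ we take slightly
shifted copies of both and connect their feet by a straight segment. We use new
copies for each pair. Two curves obtained in this way can only meet in their
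middle parts, and there they cross at most once. Joining all pairs we get:

\begin{fact}\label{fact:join}
If the probes of $U$ cross $s$ different sets of size at most $h$, then
$U\cup U'$ hosts a family with $s^2$ different traces of size at most $2h$.
\end{fact}

For a disjoint base let $U$ consist of the segments $u_i=[i,i+h]\times\{i+1\}$,
$1\le i\le m$. The vertical line $x=j+h-\frac12$ meets $u_j,\dots,u_{j+h-1}$, as
far as they exist, in this order from below. So every interval of at most $h$
segments is crossed by a probe, and $T_k^\parallel(n)=\Omega(k^2n^2)$. With $h=2$
the same construction gives $m(m-1)$ triples. This completes the proof of
Theorem~\ref{thm:main}(a).

\subsection{General bases, $k\ge4$}

A {\em piece} of the lower envelope of a set of segments is a maximal part of the
envelope that lies on one segment.

\begin{fact}[Hart and Sharir~\cite{HS}, Wiernik and Sharir~\cite{WS}]
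\label{fact:WS}
The lower envelope of $r$ non-vertical segments has $O(r\alpha(r))$ pieces. For
every $r$ there are $r$ segments in general position whose lower envelope has
$\Omega(r\alpha(r))$ pieces.
\end{fact}

Let $h=\lfloor k/4\rfloor$ and $r=\lfloor n/(2h)\rfloor$. Then $r\ge2$,
$r\ge n/k$ and $hr\ge n/4$. At most $2r$ transitions between pieces are due to
endpoints. Hence there are $r$ segments with $\Omega(r\alpha(r))$ crossings on
their lower envelope; for bounded $r$ a single crossing is enough. Place them
above $y=1$ and replace each by $h$ very close vertical translates. This is $U$.

A crossing of $a$ and $b$ on the envelope turns into an $h\times h$ grid. For all
$1\le i,j\le h$ there is a probe that ends near this grid and crosses exactly the
lowest $i$ copies of $a$ and the lowest $j$ copies of $b$. All these sets are
different, because $a$ and $b$ cross only once. We have found
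$\Omega(h^2r\alpha(r))=\Omega(kn\,\alpha(n/k))$ sets of size at most $2h$, and
Fact~\ref{fact:join} yields $T_k(n)=\Omega(k^2n^2\alpha(n/k)^2)$.

\subsection{General bases, $k=3$}

With three crossings we can afford only one curve from each of the two envelopes.
An average segment appears about $\alpha(r)$ times on its envelope, and we use
the third crossing to tell these appearances apart.

Let $r$ be large and $A=\alpha(r)$. Take $r$ segments above $y=1$ whose envelope
has $\nu=\Theta(rA)$ pieces. Split the sequence of pieces into
$M=\lceil\nu/A^3\rceil=O(r/A^2)$ {\em blocks} of at most $A^3$ consecutive
pieces. An {\em occurrence} is a pair $(a,i)$ such that the segment $a$ has a
piece in block~$i$. The next lemma uses the decomposition into blocks that is
familiar from Davenport--Schinzel theory~\cite{HS}.

\begin{lemma}\label{lem:occ}
The number of occurrences is $\Theta(rA)$.
\end{lemma}

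\Proof
Clearly there are at most $\nu$. Let $d_i$ segments occur in block $i$, and let
$I_i$ be the half-open $x$-interval spanned by the block. Call one of these $d_i$
segments {\em new} if its left endpoint lies over $I_i$, and {\em old} otherwise.
The numbers $n_i$ of new segments satisfy $n_i\le A^3$ and $\sum n_i\le r$.

Over $I_i$ the envelope of the old segments contains no alternation $a,b,a,b$.
Indeed, both segments would be defined from the first to the third of these
pieces, and they would cross twice. A sequence on $d_i$ symbols without such an
alternation and without immediate repetitions is shorter than $2d_i$. The
envelope of the new segments has $O(n_i\alpha(A^3))$ pieces by
Fact~\ref{fact:WS}. The breakpoints of the two envelopes cut $I_i$ into
$O(d_i+n_i\alpha(A^3))$ intervals, and over each of them the full envelope has at
most two pieces. Summation gives
$$
\nu=O\Big(\sum_id_i+r\,\alpha(A^3)\Big).
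$$
Since $\alpha(A^3)=O(\log A)=o(A)$, we conclude that $\sum d_i=\Omega(rA)$.
\qed

For each occurrence $(a,i)$ fix a probe that crosses only $a$, at a piece of
block $i$. By deleting tiny gaps, cut the segments into parts that are each
crossed by at most $A$ of the probes. By Lemma~\ref{lem:occ} we need only $O(r)$
parts. They form the family $U$. From now on $a$ in an occurrence $(a,i)$ denotes
the part that is crossed by the probe.

Let $\lambda\in\{1,\dots,2A^2\}$. Deform $U$ and its probes by an increasing
change of the $x$-coordinate such that, for each $i$, the feet of block $i$ are
at distance less than $1/10$ from $x=i$. Deform the mirror image $U'$ such that
the feet of block $j$ are at distance less than $1/10$ from $x=\lambda j$. The
base consists of $U$, $U'$ and the disjoint segments
$$
s_q=\Big[\frac q2-\frac15,\ \frac q2+\frac15\Big]\times\{0\},
\qquad 1\le q\le(2A^2+1)M .
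$$
These are $O(r)$ curves in total. Join all pairs of probes. The curve for the
occurrences $(a,i)$ in $U$ and $(c,j)$ in $U'$ has the trace
$$
\{a,\ s_{i+\lambda j},\ c\}.
$$
Another curve has the same trace only if it belongs to occurrences $(a,i')$ and
$(c,j')$ with $i+\lambda j=i'+\lambda j'$. There are fewer than $A^2$ candidates
$(i',j')\ne(i,j)$, and for each of them the equation holds for at most one
$\lambda$. If $\lambda$ is chosen uniformly at random, then each curve has a
trace of its own with probability at least $1/2$. So for some $\lambda$ there are
$\Omega(r^2A^2)$ different triples. Choosing $r$ as a suitable constant fraction
of $n$ we obtain $\Omega(n^2\alpha(n)^2)$ triples. The proof of
Theorem~\ref{thm:main} is complete.
\qed

%% ***************************************************************
\section{Compatible cut-paths}\label{sec:cut}
%% ***************************************************************

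A {\em cut-path} of an arrangement of pseudolines is the sequence of edges met by
a curve that leads from the top face to the bottom face and crosses each
pseudoline once. Problem~2 of~\cite{DFT} asks for the size of a largest
{\em compatible} set of cut-paths, i.e., of a set that can be drawn with curves
that pairwise intersect at most once.

\begin{theorem}
The maximum number of compatible cut-paths in an arrangement of $n$ pseudolines
is $\Theta(n^4)$.
\end{theorem}

\Proof
Let $n\ge2$. Shorten each curve to its part between the first and the last
pseudoline. Then extend the curves, without new intersections, to a common point
in the top face and a common point in the bottom face. Puncture the sphere at
these two points, at the vertices of the arrangement, and at infinity. By
Lemma~\ref{lem:parity}, homotopic curves cross the same edges, so they represent
the same cut-path. There are at most $\binom n2+3$ punctures, and
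Fact~\ref{fact:P} gives the upper bound.

For the lower bound take two generic groups of $\lfloor n/2\rfloor$ lines with
slopes in $(-1,1)$. Let the crossings within the first group be very close to
$(0,1)$, and those within the second very close to $(0,-1)$. Consider curves near
the $y$-axis that are vertical for $|y|\ge1/2$ and straight in between. Each of
the two vertical parts can be placed in $\Omega(n^2)$ different ways relative to
the crossings of its group. This gives $\Omega(n^4)$ cut-paths. If all vertical
parts have different $x$-coordinates, then any two curves intersect at most once.
\qed

%% ***************************************************************
\section{Conclusion}
%% ***************************************************************

Theorem~\ref{thm:main} leaves only constant factors open. The numbers 132 and 23
in Theorems~\ref{thm:Sn} and~\ref{thm:vc} come from crude counts, and we do not
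expect them to be best possible.

\begin{problem}
What is the smallest $n$ such that $S_n$ is not a PSI-graph? What is the largest
VC-dimension of a PSI-graph?
\end{problem}

For $k\ge4$ the lower bound of Theorem~\ref{thm:main}(b) can be realized with
straight segments: move $U$ and $U'$ far apart and replace each hosted curve by
the segment between its ends. The construction for $k=3$ deforms the envelopes
and does not carry over.

\begin{problem}
Can $n$ straight segments host a family of straight segments with
$\Omega(n^2\alpha(n)^2)$ different traces of size three?
\end{problem}

\end{document}
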